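\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\obj}{\mathrm{obj}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\LP}{\mathrm{LP}}

\title{Constant-Factor Approximation Algorithms for\\ Pseudometric-Weighted Ultrametric Fitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fitting an ultrametric to measured distances is a basic problem in hierarchical clustering. When pairs carry arbitrary weights, no constant-factor approximation exists under the Unique Games Conjecture. We study weights that satisfy the triangle inequality, a class that includes data observed only between different groups. For \emph{Ultrametric Violation Distance}, where we pay the weight of each changed distance, Charikar and Gao gave an $O(\min\{L,\log n\})$-approximation for $n$ points and $L$ distinct distances. We give a deterministic $\frac92$-approximation for every $L$. It also improves the factor $16$ for complete $k$-partite inputs and the factor $5$ for unit weights. The algorithm is an LP-based pivoting procedure with one threshold shared by all edges at the pivot, and we show that no threshold distribution lets this procedure round within a factor below $4$. For the $\ell_1$ objective, and more generally for \emph{Hierarchical Correlation Clustering}, we also obtain a constant-factor approximation under pseudometric weights. Both results extend the triple-based analysis of pseudometric-weighted correlation clustering by Fan, Lee, and Lee from one partition to a hierarchy of any depth.
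\end{abstract}

\section{Introduction}

A hierarchical clustering is described by an \emph{ultrametric}, a distance function in which the largest side of every triangle is attained at least twice. Measured distances rarely have this property, and the task of finding a nearby ultrametric goes back to early work in phylogenetics~\cite{CE67}. Two measures of error are prominent. \emph{Ultrametric Violation Distance} (UMVD) counts the distances that are changed~\cite{CFLM22}, while \emph{$\ell_1$ ultrametric fitting} adds up the amounts by which they change~\cite{AC11,CDKPT24}. With two distinct input distances, both become Correlation Clustering (CC).

In practice, some measurements are more reliable than others and some are missing. This is modeled by a weight on each pair. Unrestricted weights rule out a constant factor under the Unique Games Conjecture, already for CC~\cite{DEFI06,CKKRS06}. Charikar and Gao~\cite{CG24} therefore considered weights that form a \emph{pseudometric}. Such weights may vanish and may span any range. For example, if distances are measured only between different groups, the measured pairs form a complete $k$-partite graph, and its indicator function is a pseudometric.

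Their guarantee for these weights grows with the depth of the hierarchy. It leaves open whether pseudometric weights admit a constant factor for any number of levels. We show that they do, for both objectives.

\subsection{Related Works}

Cohen-Addad, Fan, Lee, and de Mesmay~\cite{CFLM22} introduced UMVD. They gave a large constant factor for unit weights and $O(\log n\log\log n)$ for arbitrary weights. Charikar and Gao~\cite{CG24} used LP-based pivoting to obtain three guarantees: $5$ for unit weights, $16$ for complete $k$-partite inputs, and $O(\min\{L,\log n\})$ for pseudometric weights. An, Kao, Lee, and Lee~\cite{AKLL25} matched the factor $5$ deterministically. To our knowledge, these are the best published factors. Recent work has turned to kernels and parameterized algorithms~\cite{FGM26,BLL26}.

For $\ell_1$ fitting, Ailon and Charikar~\cite{AC11} obtained $O(\log n\log\log n)$ by region growing. Cohen-Addad, Das, Kipouridis, Parotsidis, and Thorup~\cite{CDKPT24} gave the first constant factor, which An et al.~\cite{AKLL25} reduced to $25.7846$. Both constant-factor results concern unit weights and rely on comparing the cardinalities of sets. We know of no earlier constant factor for pseudometric weights, even on complete bipartite inputs.

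The case of a single partition is better understood. LP-based pivoting for CC was developed in~\cite{ACN08,CMSY15}. Fan, Lee, and Lee~\cite{FLL25} obtained a $\frac{10}{3}$-approximation for pseudometric-weighted CC. Their key observation is that the weights on a triple lie in the cone generated by $(1,1,0)$, $(1,0,1)$, and $(0,1,1)$, so it is enough to analyze two edges of a triangle at a time. They later reached $2+\varepsilon$ with the cluster LP~\cite{FLL26}. Neither paper treats hierarchies.

\subsection{Our Results}

\paragraph{Our Contributions.}
\begin{itemize}
\item For \emph{pseudometric-weighted UMVD}, we give a deterministic \textbf{$\frac92$-approximation} (Theorem~\ref{thm:umvd}). This replaces $O(\min\{L,\log n\})$ by a constant, and the same algorithm improves the other two guarantees of~\cite{CG24}. We also prove a lower bound of \textbf{$4$} for our randomized rounding scheme under any threshold distribution (Theorem~\ref{thm:lb}).
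\item For \emph{pseudometric-weighted Hierarchical Correlation Clustering}, and hence for weighted $\ell_1$ ultrametric fitting, we give a deterministic \textbf{$O(1)$-approximation} (Theorem~\ref{thm:hcc}). The constant is $5000$ and has not been optimized.
\end{itemize}
Both guarantees are relative to the standard LP relaxations.

\paragraph{Technical Overview.}
Our starting point is the two-edge reduction of~\cite{FLL25}: if a pivot damages one edge of a triangle, each of the other two edges must be able to pay for it alone.

\noindent\textbf{Violation distance:}
In CC, a pair is settled once an endpoint joins the pivot's cluster, and its LP cost can be spent at that moment. In a hierarchy, a pair can follow many successive pivots, so its LP cost might be spent many times. We give each pair a \emph{budget} that depends on the current level of the recursion, and we spend only the decrease of this budget. There is then a configuration in which an edge is damaged while the edge that should pay for it releases nothing. By rounding all pivot edges with a common threshold, we make this configuration so unlikely that the damaged edge can pay for itself.

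\noindent\textbf{Hierarchical Correlation Clustering:}
We follow the plan of~\cite{CDKPT24}: cluster each level separately, clean the clusters with the LP, and merge from the bottom up. Cardinalities say little about weights, so we compare sets by their total weight to \emph{every} vertex. Two inequalities on triples show that a cluster with small error has a core that outweighs its surroundings in this sense.

\paragraph{Paper Organization.}
\textbf{Section~\ref{sec:pre}} defines the problems and their relaxations. \textbf{Section~\ref{sec:algo}} describes the algorithms, and \textbf{Section~\ref{sec:round}} specifies their rounding rules. \textbf{Section~\ref{sec:analysis}} proves the guarantees, with one case analysis placed in Appendix~\ref{app:cases}. \textbf{Section~\ref{sec:con}} lists open questions.

\section{Preliminaries}\label{sec:pre}

Let $V$ be a set of $n$ vertices. The weights $w_{uv}=w_{vu}\ge0$ satisfy $w_{uu}=0$ and $w_{uv}\le w_{uz}+w_{zv}$. We write $w(A,B)=\sum_{a\in A}\sum_{b\in B}w_{ab}$, so that $w(A,A)$ counts each pair twice. We also write $x_+=\max\{x,0\}$.

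\subsection{Pseudometric-weighted Ultrametric Violation Distance}

The input gives a positive distance for every pair. We seek an ultrametric that minimizes the total weight of the pairs on which it differs from the input. A missing distance is given weight $0$ and an arbitrary value.

Let $\lambda_1<\dots<\lambda_L$ be a list containing all input distances. Applying a nondecreasing map to an ultrametric preserves the ultrametric inequality, so some optimal solution uses only these values. We therefore identify $\lambda_t$ with the \emph{level} $t$, and let $D_e\in\{1,\dots,L\}$ be the input level of a pair $e$. In the following relaxation~\cite{CFLM22,CG24}, $y_t(uv)$ indicates that the output distance exceeds level $t$:
\begin{align}
\text{minimize}\quad&\obj(y)=\sum_e w_e\bigl(y_{D_e}(e)+1-y_{D_e-1}(e)\bigr)\tag{UMVD-LP}\label{eq:umvd}\\
\text{subject to}\quad&y_t(uv)\le y_t(uz)+y_t(zv),\notag\\
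&1=y_0(e)\ge y_1(e)\ge\dots\ge y_L(e)=0.\notag
\end{align}
We set $y_t(uu)=0$. For $L=2$, this is the standard LP for weighted CC. Its integrality gap is at least $3$ on complete bipartite graphs~\cite{CMSY15}.

\subsection{Pseudometric-weighted Hierarchical Correlation Clustering}

In Hierarchical Correlation Clustering (HCC), each level $t=1,\dots,L-1$ has a coefficient $\delta_t\ge0$ and a partition of all pairs into $E_t^+$ and $E_t^-$. The \emph{cost at level $t$} of a partition of $V$ is the weight of the pairs of $E_t^+$ that it separates plus the weight of the pairs of $E_t^-$ that it keeps together. We seek partitions $\mathcal P_1,\dots,\mathcal P_{L-1}$, each refining the next, that minimize the sum of their costs multiplied by the coefficients $\delta_t$. The relaxation~\cite{AC11} has the same constraints as~\eqref{eq:umvd} and the objective
\begin{equation}
\sum_t\delta_t\,\LP_t,\qquad \LP_t=\sum_{e\in E_t^+}w_e\,y_t(e)+\sum_{e\in E_t^-}w_e\,(1-y_t(e)).\tag{HCC-LP}\label{eq:hcc}
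\end{equation}

Weighted $\ell_1$ fitting asks for an ultrametric $U$ minimizing $\sum_e w_e|U(e)-\lambda_{D_e}|$. To express it as HCC, set $\delta_t=\lambda_{t+1}-\lambda_t$ and $E_t^+=\{e:D_e\le t\}$. A chain of partitions gives an ultrametric of the same cost: assign $\lambda_t$ to the pairs first joined at level $t$, and $\lambda_L$ to those never joined. Conversely, any ultrametric $U$ gives an LP solution of no larger value, by averaging $\mathbf 1[U(e)>\theta]$ over $\theta\in[\lambda_t,\lambda_{t+1})$.

\section{Approximation Algorithm}\label{sec:algo}

For UMVD, we solve~\eqref{eq:umvd} and call \textsc{Level-Pivot}$(V,L)$, given in Algorithm~\ref{alg:pivot}. Its recursion is that of~\cite{CFLM22,CG24}. The difference lies in how the labels are chosen.

\begin{algorithm}[ht]
\caption{\textsc{Level-Pivot}$(S,T)$}\label{alg:pivot}
\begin{algorithmic}
\State \textbf{Input:} Set $S\subseteq V$, cap $T\in\{1,\dots,L\}$, feasible LP solution $y$.
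\State \textbf{Output:} Ultrametric $U$ on $S$ with levels at most $T$.
\State If $|S|\le1$, stop.
\State Choose a uniformly random pivot $p\in S$ and one random threshold $r\in(0,1)$.
\State Give $p$ the label $q(p)=0$.
\State Give each $u\in S\setminus\{p\}$ the label $q(u)=\min\bigl\{T,\ \min\{t:y_t(pu)\le r\}\bigr\}$.
\State Set $U(uv)=\max\{q(u),q(v)\}$ for all $u,v\in S$ with $q(u)\ne q(v)$.
\State For $t=1,\dots,T$, call \textsc{Level-Pivot}$(q^{-1}(t),t)$.
\end{algorithmic}
\end{algorithm}

The output is an ultrametric. A triple with three equal labels is handled by induction. If the labels are distinct, the two edges at the largest label attain the maximum. If the labels are $t,t,t'$ with $t'\ne t$, two edges get $\max\{t,t'\}$ and the third gets at most $t$.

For HCC, we solve~\eqref{eq:hcc} and run Algorithm~\ref{alg:merge}. Each part has an \emph{anchor} vertex and a subset called its \emph{core}. Clean clusters, with their centers $p_C$ and sets $K_C$, are defined in Section~\ref{subsec:cores}.

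\begin{algorithm}[ht]
\caption{\textsc{Core-Merge}}\label{alg:merge}
\begin{algorithmic}
\State \textbf{Input:} HCC instance, feasible LP solution $y$.
\State \textbf{Output:} Partitions $\mathcal P_1,\dots,\mathcal P_{L-1}$.
\State Let $\mathcal P_0$ consist of the singletons $\{u\}$, each with anchor $u$ and core $\{u\}$.
\For{$t=1,\dots,L-1$}
\State Round $y_t$ to a partition $\mathcal C_t$ of cost at most $\frac92\LP_t$ (Theorem~\ref{thm:umvd} with two levels).
\For{each clean cluster $C\in\mathcal C_t$}
\State Merge all parts of $\mathcal P_{t-1}$ whose anchor $a$ has $y_t(ap_C)\le\frac14$ into a new part $P_C$.
\State Give $P_C$ the anchor $p_C$ and the core $K_C\cap P_C$.
\EndFor
\State Let $\mathcal P_t$ consist of the new parts and the unmerged parts of $\mathcal P_{t-1}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\section{Rounding Functions and Cores}\label{sec:round}

\subsection{Ultrametric Violation Distance}

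We draw the threshold as
\begin{equation}\label{eq:threshold}
r\sim\mathrm{Uniform}\left[\tfrac13,\tfrac59\right].
\end{equation}
For $t<T$, the label of $u$ then exceeds $t$ with probability $f(y_t(pu))$, where
\[
f(x)=\begin{cases}0,&x<\frac13;\\ \frac92x-\frac32,&\frac13\le x<\frac59;\\ 1,&x\ge\frac59.\end{cases}
\]

\subsection{Hierarchical Correlation Clustering}\label{subsec:cores}

Fix a level $t$ and write $y=y_t$. For $C\in\mathcal C_t$, define
\[
\err(C)=\sum_{u\in C}\sum_{v\in C}w_{uv}\,y(uv)+\sum_{u\in C}\sum_{v\notin C}w_{uv}\,(1-y(uv)).
\]
The sum of these errors is twice the weighted $\ell_1$ distance between $y$ and the separation indicator of $\mathcal C_t$. Comparing both with the input signs gives
\begin{equation}\label{eq:errsum}
\sum_{C\in\mathcal C_t}\err(C)\le2\left(1+\tfrac92\right)\LP_t=11\,\LP_t .
\end{equation}
Call $C$ \emph{clean} if $w(C,C)>880\,\err(C)$. Its \emph{center} $p_C$ is a vertex $p\in C$ minimizing $\sum_{u\in C}w(u,C)\,y(up)$. Define
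\[
K_C=\{u\in C:y(up_C)\le\tfrac18\},\qquad H_C=\{u\in V\setminus K_C:y(up_C)\le\tfrac58\}.
\]

\subsection{Comparison with Prior Work}

\textbf{Violation distance:} Charikar and Gao~\cite{CG24} round the pivot edges one at a time, either to their most likely level or by sampling. The rounding functions of~\cite{CMSY15,FLL25} are likewise applied independently. Two vertices at a tiny LP distance can then receive different labels with constant probability. With a shared threshold, they fall on different sides of level $t$ with probability at most $\frac92y_t(uv)$. A shared random radius is a classical device in metric partitioning~\cite{CKR05}. What we add is a budget argument that makes it effective over arbitrarily many levels.

\textbf{Hierarchical Correlation Clustering:} Cleaning, cores, and bottom-up merging come from~\cite{CDKPT24} and were refined in~\cite{AKLL25}. Our changes are the choice of the center and the replacement of cardinality bounds by the relation $\preceq$ of Section~\ref{subsec:hcc}.

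\section{Triple-based Analysis}\label{sec:analysis}

\subsection{Ultrametric Violation Distance}

We first identify the limits of Algorithm~\ref{alg:pivot}. The LP solutions in the next theorem are feasible but not optimal, so it concerns the rounding scheme and is not an integrality gap.

\begin{theorem}\label{thm:lb}
For every distribution of $r$ on $(0,1)$ and every $\varepsilon>0$, there are a pseudometric-weighted instance and a feasible $y$ with $\obj(y)>0$ on which \textsc{Level-Pivot} has expected cost at least $(4-\varepsilon)\,\obj(y)$. For the distribution~\eqref{eq:threshold}, the same holds with $\frac92$ in place of $4$.
\end{theorem}

\begin{proof}
Use vertices $a,c,b_1,\dots,b_N$. Pairs containing $a$ have weight $1$, and all other pairs have weight $0$.

Suppose first that $\theta=\Pr[r\ge z]>0$ for some $z\in[\frac12,1)$. Take $L=2$, $D_{ac}=1$, and $D_{ab_i}=2$. Set $y_1(ac)=1-z$, $y_1(cb_i)=z$, and $y_1=1$ on all other pairs. This is feasible, and $\obj(y)=1-z$. Let $E_k$ be the expected cost of a call with cap $2$ on $a$, $c$, and $k$ of the vertices $b_i$. A pivot $b_i$ violates $ac$ if $r\ge z$, and otherwise removes only itself. The pivot $c$ violates all $k$ pairs $ab_i$ if $r\ge z$. Hence
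\[
E_k\ge\frac{k}{k+2}\bigl(2\theta+(1-\theta)E_{k-1}\bigr),
\]
and $\liminf_kE_k\ge2$. The ratio thus comes arbitrarily close to $2/(1-z)\ge4$, or exceeds it. For~\eqref{eq:threshold}, let $z$ tend to $\frac59$.

Otherwise $r<\frac12$ almost surely. Let $x=1/(2M)$ for an integer $M$, and take $L=M+2$ and $D_{ac}=D_{ab_i}=1$. For $1\le t\le M+1$, let $y_t$ be the line metric with $c$ at $-(M+1-t)x$, with $a$ at $0$, and with every $b_i$ at $x$. Then $\obj(y)=\frac12+Nx$. Suppose that $r\ge x$. The pivot $c$ gives $a$ a label $j\ge2$ and each $b_i$ the label $j+1$, violating $N$ pairs. A pivot $b_i$ gives $a$ the label $1$ and $c$ the label $j+1$, violating $ac$. The expected cost is therefore at least $\Pr[r\ge x]\cdot2N/(N+2)$. Letting $M\to\infty$ and then $N\to\infty$ gives the ratio $4$.
\end{proof}

\begin{theorem}\label{thm:umvd}
For pseudometric weights and any feasible solution $y$ of~\eqref{eq:umvd}, \textsc{Level-Pivot} with the threshold~\eqref{eq:threshold} has expected cost at most $\frac92\obj(y)$. An ultrametric of cost at most $\frac92\obj(y)$ can also be found deterministically in polynomial time.
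\end{theorem}

It is convenient to rescale. Put $Y=\frac92y$ and $\tau=\frac92r$, so that $\tau$ is uniform on $[\frac32,\frac52]$, an interval of length one. For a pair $e$, let
\[
h_e=Y_{D_e}(e),\qquad l_e=\tfrac92-Y_{D_e-1}(e).
\]
These are the scaled LP costs of placing $e$ too high and too low. In particular, $\sum_ew_e(h_e+l_e)=\frac92\obj(y)$. The \emph{budget} of $e$ under cap $T$ is
\begin{equation}\label{eq:budget}
\Psi_e(T)=\begin{cases}h_e+l_e-\kappa_e(T),&T>D_e;\\ l_e,&T=D_e;\\ \max\{1,l_e\},&T<D_e,\end{cases}
\qquad
\kappa_e(T)=\begin{cases}\bigl(Y_{T-1}(e)-\frac32\bigr)_+,&h_e+l_e<2;\\0,&\text{otherwise.}\end{cases}
\end{equation}
When the cap reaches $D_e$, the pair can no longer end up too high, so $h_e$ is released. Below $D_e$, the pair is certain to be violated, so at least one unit is kept. The term $\kappa_e$ releases part of $h_e$ early.

If $T>D_e$, then $Y_{T-1}(e)\le h_e$, and therefore
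\begin{equation}\label{eq:budgetlb}
\Psi_e(T)\ge l_e+\min\{h_e,\tfrac32\}.
\end{equation}
Since $\kappa_e$ is nonincreasing, $\Psi_e(T)$ is nondecreasing for $T\ge D_e$.

Consider a call $(S,T)$ in which the pivot $p$ gives the labels $i,j$ to the endpoints of $e$. The \emph{slack} of $e$ is
\[
\sigma_p(e)=\begin{cases}\Psi_e(T)-\Psi_e(i),&i=j;\\ \Psi_e(T)-\mathbf 1[\max\{i,j\}\ne D_e],&i\ne j.\end{cases}
\]
This is what remains of the budget after we fund the recursive call containing $e$, or pay the final cost of $e$.

\begin{lemma}\label{lem:two}
In every call, the following hold for distinct $u,v,z\in S$.
\begin{enumerate}
\item $\sigma_u(uv)\ge0$ for every $\tau\in[\frac32,\frac52]$.
\item $\E_\tau[\sigma_z(uv)+\sigma_v(uz)]\ge0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:cases}. The lemma does not involve the weights. They enter through the following form of the cone argument of~\cite{FLL25}.

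\begin{lemma}\label{lem:cone}
In every call, $\E_{p,\tau}\bigl[\sum_{e\subseteq S}w_e\,\sigma_p(e)\bigr]\ge0$.
\end{lemma}

\begin{proof}
Pairs containing the pivot contribute nonnegatively by Lemma~\ref{lem:two}(1). The remaining contribution is $1/|S|$ times the sum, over triples $\{u,v,z\}\subseteq S$, of
\[
\E_\tau\bigl[w_{uv}\sigma_z(uv)+w_{uz}\sigma_v(uz)+w_{vz}\sigma_u(vz)\bigr].
\]
Let $\mu_u=(w_{uv}+w_{uz}-w_{vz})/2\ge0$, and define $\mu_v$ and $\mu_z$ symmetrically. The weight of each edge is the sum of the values $\mu$ at its endpoints. The expression above is thus $\mu_u\,\E_\tau[\sigma_z(uv)+\sigma_v(uz)]$ plus two symmetric terms. All three are nonnegative by Lemma~\ref{lem:two}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:umvd}]
The total budget $\sum_{e\subseteq S}w_e\Psi_e(T)$ of a call is the sum of three quantities: its weighted slack, the cost of the pairs whose distance it fixes, and the total budgets of its recursive calls. By Lemma~\ref{lem:cone} and induction on $|S|$, the expected cost of the pairs inside $S$ is at most this total budget. In the first call, $T=L\ge D_e$, so $\Psi_e(L)\le h_e+l_e$ for every $e$. This proves the bound in expectation.

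To derandomize, we choose the pivot by its charge, as in~\cite{vZW09}. For a fixed $p$, the labels change only when $r$ passes one of the at most $nL$ values $y_t(pu)$. We can therefore enumerate all outcomes of a call and select one with nonnegative weighted slack, which exists by Lemma~\ref{lem:cone}. The same induction applies. There are at most $n$ nontrivial calls, since each removes its pivot.
\end{proof}

\subsection{Hierarchical Correlation Clustering}\label{subsec:hcc}

For sets $A,B$ and $\alpha\ge0$, write $A\preceq\alpha B$ if $w(A,z)\le\alpha\,w(B,z)$ for every $z\in V$. This relation is transitive, with the factors multiplying, and it can be summed over disjoint sets $B$.

We use the triangle inequality in two ways. The first is a special case of a Ptolemy-type inequality from~\cite{FLL26}, and we include its short proof.

\begin{lemma}\label{lem:dom}
If $w(K,K)>0$, then $w(K,z)>0$ for all $z$, and every set $A$ satisfies $A\preceq\frac{4w(A,K)}{w(K,K)}K$.
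\end{lemma}

\begin{proof}
Routing each pair of $K$ through $z$ gives $w(K,K)\le2|K|\,w(K,z)$ for every $z$. Summing over the vertices of $A$ gives $|A|\,w(K,K)\le2|K|\,w(A,K)$. Routing through the vertices of $K$ and using these two bounds, we get
\[
w(A,z)\le\frac{w(A,K)}{|K|}+\frac{|A|}{|K|}\,w(K,z)\le\frac{4w(A,K)}{w(K,K)}\,w(K,z).\qedhere
\]
\end{proof}

The second finds a good center.

\begin{lemma}\label{lem:center}
For every pseudometric $y$ and nonempty set $C$, some $p\in C$ satisfies
\[
\sum_{u\in C}w(u,C)\,y(up)\le5\sum_{u\in C}\sum_{v\in C}w_{uv}\,y(uv).
\]
\end{lemma}

\begin{proof}
Every triple satisfies
\[
w_{uv}\,y(up)\le2w_{up}\,y(up)+w_{uv}\,y(uv)+2w_{vp}\,y(vp).
\]
This is immediate if $w_{uv}\le2w_{up}$. Otherwise $w_{uv}\le2w_{vp}$, and we use $y(up)\le y(uv)+y(vp)$. Sum over $(u,v,p)\in C^3$ and divide by $|C|$.
\end{proof}

\begin{theorem}\label{thm:hcc}
For pseudometric weights, \textsc{Core-Merge} returns nested partitions such that each $\mathcal P_t$ has cost at most $5000\,\LP_t$ at level $t$. Consequently, pseudometric-weighted HCC and $\ell_1$ ultrametric fitting have deterministic polynomial-time $5000$-approximations.
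\end{theorem}

\subsection{Proof for Theorem~\ref{thm:hcc}}

\subsubsection{Clean clusters}

\begin{lemma}\label{lem:clean}
Every clean cluster $C\in\mathcal C_t$ satisfies
\[
w(C\setminus K_C,C)\le40\,\err(C),\qquad w(H_C,K_C)\le40\,\err(C),\qquad w(K_C,K_C)>0,\qquad H_C\preceq\tfrac15K_C.
\]
The centers of distinct clean clusters of $\mathcal C_t$ are at $y_t$-distance more than $\frac12$.
\end{lemma}

\begin{proof}
Write $K=K_C$ and $H=H_C$. Let $e_1$ and $e_2$ be the two sums in the definition of $\err(C)$. Vertices of $C\setminus K$ are at distance more than $\frac18$ from $p_C$, so Lemma~\ref{lem:center} gives $w(C\setminus K,C)\le40e_1$. Pairs between $K$ and $H\setminus C$ have length at most $\frac34$, so their weight is at most $4e_2$. Hence $w(H,K)\le40e_1+4e_2\le40\,\err(C)$. Moreover,
\[
w(K,K)\ge w(C,C)-2w(C\setminus K,C)>800\,\err(C).
\]
Lemma~\ref{lem:dom} now gives $H\preceq\frac15K$.

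Suppose another clean cluster $C'$ had its center within distance $\frac12$ of $p_C$. Then $K_{C'}\subseteq H_C$ and $K_C\subseteq H_{C'}$. This would give $K\preceq\frac1{25}K$, contradicting $w(K,z)>0$.
\end{proof}

Thus no part of $\mathcal P_{t-1}$ is merged twice, and the output partitions are nested.

\subsubsection{The merging invariant}

Regard the parts created by the algorithm as the nodes of a forest. The leaves are the initial singletons, and the children of a new part are the parts merged into it. Distances do not increase with the level. So for every node created by level $t$, its core lies within $y_t$-distance $\frac18$ of its anchor, and the anchors of its children lie within $y_t$-distance $\frac14$ of its anchor. We will maintain the invariant
\begin{equation}\label{eq:inv}
N\preceq2\,\core(N)
\end{equation}
for every node $N$. It clearly holds for leaves.

\begin{lemma}\label{lem:cross}
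Let $N$ be a node created by level $t$, with anchor $p$, whose proper descendants satisfy~\eqref{eq:inv}. For every $\theta\ge0$,
\[
\{u\in N:y_t(up)>\theta\}\preceq2\,\{u\in N:\theta-\tfrac18<y_t(up)\le\theta+\tfrac38\}.
\]
\end{lemma}

\begin{proof}
For each $u$ in the left set, walk from $N$ down to the leaf $\{u\}$. Select the first node whose anchor is at distance more than $\theta$ from $p$. It is a proper descendant of $N$, and its anchor is at distance at most $\theta+\frac14$ from $p$. Its core therefore lies in the right set. No selected node is a proper ancestor of another, so distinct selected nodes are disjoint. They cover the left set, and summing~\eqref{eq:inv} over them proves the claim.
\end{proof}

\begin{lemma}\label{lem:inv}
For every clean $C\in\mathcal C_t$, we have $K_C\setminus P_C\preceq2H_C$, and $P_C$ is nonempty and satisfies~\eqref{eq:inv}.
\end{lemma}

\begin{proof}
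We use induction on $t$ and drop the subscript $C$. All distances are measured from $p$ in $y_t$.

Let $u\in K\setminus P$. The part of $\mathcal P_{t-1}$ containing $u$ has its anchor at distance more than $\frac14$. Walk from this part down to $\{u\}$, and select the first node whose anchor is at distance at most $\frac12$. This anchor is at distance more than $\frac14$, because either the node is the starting part or its parent's anchor is at distance more than $\frac12$. The core of the node thus lies at distances in $(\frac18,\frac58]$, and so is contained in $H$. As before, distinct selected nodes are disjoint. Hence $K\setminus P\preceq2H\preceq\frac25K$. It follows that
\[
w(K\cap P,z)\ge\tfrac35\,w(K,z)>0\qquad\text{for all }z,
\]
and in particular $P$ is nonempty.

Vertices of $P\setminus K$ at distance at most $\frac14$ lie in $H$. By Lemma~\ref{lem:cross} with $\theta=\frac14$, the set of the remaining vertices of $P\setminus K$ is $\preceq2H$. Therefore $P\setminus K\preceq3H\preceq\frac35K\preceq K\cap P$, which gives~\eqref{eq:inv}.
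\end{proof}

\subsubsection{Negative pairs}

Pairs of $E_t^-$ with $y_t\le\frac34$ have total weight at most $4\LP_t$. Any other pair of $E_t^-$ inside a part $P\in\mathcal P_t$ with anchor $p$ has an endpoint in $O=\{u\in P:y_t(up)>\frac38\}$. Let $A=\{u\in P:\frac14<y_t(up)\le\frac34\}$. By Lemma~\ref{lem:cross} and~\eqref{eq:inv},
\[
w(O,P)\le2\,w(A,P)\le4\,w(A,\core(P)).
\]
The sets $A$ and $\core(P)$ are disjoint, and each pair between them has length in $(\frac18,\frac78]$. Whatever its sign, such a pair contributes at least one eighth of its weight to $\LP_t$. Summing over the parts, the negative pairs cost at most $(4+32)\LP_t$.

\subsubsection{Positive pairs}

The pairs of $E_t^+$ separated by $\mathcal C_t$ have weight at most $\frac92\LP_t$. Every other positive pair lies inside a cluster $C\in\mathcal C_t$. If $C$ is not clean, all of its pairs together weigh $\frac12w(C,C)\le440\,\err(C)$. If $C$ is clean, then by Lemmas~\ref{lem:clean} and~\ref{lem:inv}, its pairs separated by $\mathcal P_t$ weigh at most
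\[
w(C\setminus K_C,C)+w(K_C\setminus P_C,K_C)\le40\,\err(C)+2\,w(H_C,K_C)\le120\,\err(C).
\]
By~\eqref{eq:errsum}, the cost of $\mathcal P_t$ is at most $(36+\frac92+440\cdot11)\LP_t\le5000\,\LP_t$. This proves Theorem~\ref{thm:hcc}.\qed

\section{Conclusion}\label{sec:con}

Under pseudometric weights, ultrametric fitting has a constant-factor approximation for both the violation objective and the $\ell_1$ objective, regardless of the depth of the hierarchy.

Several questions remain. The integrality gap of~\eqref{eq:umvd} for these weights lies between $3$ and $\frac92$, and Theorem~\ref{thm:lb} shows that changing the threshold distribution alone cannot round it below $4$. For two levels, smaller factors are known~\cite{FLL25,FLL26}, and it is natural to ask whether they extend to all depths. Our constant for the $\ell_1$ objective is far above the one known for unit weights. Finally, we do not know whether our results extend to tree metrics. The reductions from trees to ultrametrics~\cite{CDKPT24,Kip23} trust the distances from one root, and in our setting many of those distances may have weight zero.

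\appendix

\section{Proof for Lemma~\ref{lem:two}}\label{app:cases}

Fix a call with cap $T$. The quantities $h_e$, $l_e$, and $\Psi_e$ keep their original values. In all other expressions, we replace $Y_t$ by $0$ for $t\ge T$, which leaves each $Y_t$ a pseudometric. The label that one endpoint of a pair $e$ receives when the other endpoint is the pivot is then
\[
q_e=\min\{t:Y_t(e)\le\tau\}.
\]
Thus $q_e>t$ exactly when $\tau<Y_t(e)$. Let $s_e=\min\{D_e,T\}$. Let $\bar h_e=Y_{s_e}(e)$, which equals $h_e$ if $D_e<T$ and $0$ otherwise. Note that $Y_{s_e-1}(e)\ge\frac92-l_e$. We repeatedly use
\[
\Pr[\tau<x]\le(x-\tfrac32)_+,\qquad\Pr[\tau\ge x]\le(\tfrac52-x)_+.
\]

\subsection{A single pair}

Call $e$ \emph{cheap} if $\Psi_e(T)<1$.

\begin{lemma}\label{lem:single}
Let $e$ be a pair and $\Psi=\Psi_e(T)$.
\begin{enumerate}
\item If $\Psi\ge1$, then the slack of $e$ is nonnegative for all labels.
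\item If $\Psi<2$, then $\bar h_e+l_e<2$. Moreover, $q_e\ge s_e$ always, with equality exactly when $\tau\ge\bar h_e$.
\item If $e$ is cheap, then $D_e\le T$, $\Psi=\bar h_e+l_e$, and $q_e=D_e$ always. Its slack under labels $i,j$ is
\[
\begin{cases}
\Psi,&i\ne j\text{ and }\max\{i,j\}=D_e;\\
\bar h_e,&i=j=D_e;\\
0,&i=j>D_e;\\
\Psi-1,&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The claim is clear for different labels. If both labels equal $i\ge D_e$, use the monotonicity of $\Psi_e$. If both equal $i<D_e$, then $\Psi_e(i)=\max\{1,l_e\}\le\Psi$.

(2) If $D_e\ge T$, then $\bar h_e=0$ and $l_e\le\Psi<2$. If $D_e<T$ and $h_e+l_e\ge2$, then $\Psi=h_e+l_e\ge2$, which is excluded. So $\bar h_e+l_e<2$ in both cases. In particular $Y_{s_e-1}(e)>\frac52$, which gives the statement about $q_e$.

(3) By~\eqref{eq:budget}, $D_e\le T$. If $D_e<T$, then~\eqref{eq:budgetlb} gives $h_e<1$, so $\kappa_e(i)=0$ for all $i>D_e$. Hence $\Psi=\bar h_e+l_e$ in both cases, and $q_e=D_e$ by (2). The values of the slack follow from~\eqref{eq:budget}.
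\end{proof}

Part 1 of Lemma~\ref{lem:two} follows. A pair $e$ containing the pivot has labels $(0,q_e)$. Either it is not cheap, or $q_e=D_e$ and its slack is $\Psi_e(T)\ge0$.

\subsection{Two pairs of a triangle}

Let $e=uv$, $e'=uz$, and $g=vz$, and write $\sigma=\sigma_z(e)$ and $\sigma'=\sigma_v(e')$. We must show that $\E[\sigma+\sigma']\ge0$. If neither $e$ nor $e'$ is cheap, this follows from Lemma~\ref{lem:single}(1). By symmetry, we may assume that $e$ is cheap, and that $D_{e'}\le D_e$ if both are cheap. Put
\begin{gather*}
s=D_e,\quad h=\bar h_e,\quad l=l_e,\quad k=h+l<1,\\
s'=s_{e'},\quad h'=\bar h_{e'},\quad l'=l_{e'},\quad\Psi'=\Psi_{e'}(T),\quad\beta=q_{e'},\quad\gamma=q_g.
\end{gather*}
Under the pivot $z$, the pair $e$ has labels $(\beta,\gamma)$. Under the pivot $v$, the pair $e'$ has labels $(s,\gamma)$. We always have $\sigma\ge k-1\ge h-1$. The LP constraints give
\begin{equation}\label{eq:tri}
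|Y_t(e')-Y_t(g)|\le h\quad(t\ge s),\qquad\quad Y_{s-1}(e')+Y_{s-1}(g)\ge\tfrac92-l.
\end{equation}

Let $F$ be the event $\gamma=s<\beta$. In this event, the pivot $z$ violates $e$, but the pivot $v$ does not separate $e'$. It requires $Y_s(g)\le\tau<Y_s(e')$, so
\begin{equation}\label{eq:fail}
\Pr[F]\le\bigl(Y_s(e')-Y_s(g)\bigr)_+\le h.
\end{equation}

\subsubsection{$\Psi'\ge2$}

If $\gamma\ne s$, then $\sigma'\ge1$, so $\sigma+\sigma'\ge h$. If $\gamma=s\ge\beta$, then $\sigma\ge h$ and $\sigma'\ge0$. On $F$, we have $\sigma+\sigma'\ge h-1$. Hence $\E[\sigma+\sigma']\ge h-\Pr[F]\ge0$.

In the remaining cases, $\Psi'<2$. By Lemma~\ref{lem:single}(2), we have $h'+l'<2$ and $\beta\ge s'$, with $\beta=s'$ exactly when $\tau\ge h'$.

\subsubsection{$\Psi'<2$ and $s'=s$}

If $s=T$, then $\beta=T$, so the larger label of each pair is $T$. Each pair has input level $T$ or is not cheap, so both slacks are nonnegative.

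Suppose $s<T$, so that $D_{e'}=s$. Put $\psi=\Psi'-l'$. By~\eqref{eq:budgetlb}, $\psi\ge\min\{h',\frac32\}\ge(h'-\frac12)_+$. If $\tau\ge h+h'$, then $\beta=s$ and $\gamma\le s$, so $\sigma\ge h$ and $\sigma'\ge\psi$. In every event, $\sigma\ge h-1$ and $\sigma'\ge\psi-1$. With $m=\Pr[\tau<h+h']$, we obtain
\[
\E[\sigma+\sigma']\ge h+\psi-2m.
\]
This is nonnegative if $m=0$. Otherwise $h+h'\ge m+\frac32$, and so $h+\psi\ge m+1\ge2m$.

\subsubsection{$\Psi'<2$ and $s'>s$}

By our naming convention, $e'$ is not cheap, so $\sigma'\ge0$. By~\eqref{eq:tri}, $Y_{s'-1}(g)\ge\frac92-l'-h$. Hence
\[
\Pr[\gamma<s']\le m_1:=(h+l'-2)_+\le h.
\]

Suppose first that $s'=T$, so that $\beta=T$ always. When $\gamma=T$, we have $\sigma=0$ and $\sigma'\ge(l'-1)_+\ge m_1$. Therefore
\[
\E[\sigma+\sigma']\ge(1-m_1)m_1-m_1(1-h)=m_1(h-m_1)\ge0.
\]

Now suppose that $s'<T$, so that $D_{e'}=s'$. The event $\max\{\beta,\gamma\}>s'$ requires $\tau<h+h'$, so it has probability at most $m_2:=(h+h'-\frac32)_+$. Outside this event and the event $\gamma<s'$, we have $\beta=\gamma=s'$. Then $\sigma=0$ and $\sigma'=\Psi'\ge1$.
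\begin{enumerate}
\item $h'\le\frac32$. Each of $m_1,m_2$ is at most $h$. If both are positive, their sum is $2h+h'+l'-\frac72<h$. So $m_1+m_2\le h$, and $\E[\sigma+\sigma']\ge(1-h)-h(1-h)\ge0$.
\item $h'>\frac32$. Here $l'<\frac12$, so $m_1=0$, and $\Psi'\ge\frac32$ by~\eqref{eq:budgetlb}. Almost surely $\gamma\ne s$, so $\sigma'\ge\frac12$ and $\sigma+\sigma'\ge h-\frac12$. This settles the case $h\ge\frac12$. If $h<\frac12$, we use $m_2\le h+\frac12$ to get
\[
\E[\sigma+\sigma']\ge(\tfrac12-h)\cdot\tfrac32-(h+\tfrac12)(\tfrac12-h)=(\tfrac12-h)(1-h)\ge0.
\]
\end{enumerate}

\subsubsection{$\Psi'<2$ and $s'<s$}

Here $D_{e'}=s'<T$. Put
\[
X=Y_{s-1}(e')\le h'<2,\qquad\kappa=\kappa_{e'}(T)=\bigl(Y_{T-1}(e')-\tfrac32\bigr)_+\le(X-\tfrac32)_+.
\]
By~\eqref{eq:budget},
\begin{equation}\label{eq:sigmap}
\sigma'\ge X-\kappa-1\quad\text{if }\gamma\ne s,\qquad\quad\sigma'=(X-\tfrac32)_+-\kappa\quad\text{if }\gamma=s.
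\end{equation}
By~\eqref{eq:tri}, $Y_s(g)\le X+h$ and $Y_{s-1}(g)\ge\frac92-l-X$. Hence
\begin{equation}\label{eq:gamma}
\Pr[\gamma>s]\le(h+X-\tfrac32)_+,\qquad\Pr[\gamma<s]\le(l+X-2)_+\le l.
\end{equation}

\begin{enumerate}
\item $X\le\frac32$.

Let $\eta=\frac32-X$. Then $\kappa=0$, and $\beta<s$ always. The sum $\sigma+\sigma'$ equals $k$ when $\gamma=s$, and is at least $k-(\frac12+\eta)$ otherwise. By~\eqref{eq:gamma},
\[
\E[\sigma+\sigma']\ge k-(\tfrac12+\eta)\bigl((h-\eta)_++(l-\eta)_+\bigr)\ge k-h-l=0.
\]
The last inequality uses $(1+\eta)(x-\eta)_+\le x$ for $x\in[0,1]$.

\item $X>\frac32$ and $k\ge\frac12$.

Let $\varrho=X-\frac32-\kappa\ge0$. By~\eqref{eq:sigmap}, $\sigma'=\varrho$ if $\gamma=s$, and $\sigma'\ge\varrho+\frac12$ otherwise. So $\sigma+\sigma'\ge0$ outside $F$. On $F$, the sum is at least $k-1\ge-\frac12$.

We may assume that $\Pr[F]>0$, so that $Y_s(g)<Y_s(e')\le X<2$. The event $\tau\ge2$ has probability $\frac12$, and on it $\beta<s$ and $\gamma\le s$. There the sum is at least $k$ if $\gamma=s$, and at least $k-\frac12$ if $\gamma<s$. By~\eqref{eq:fail} and~\eqref{eq:gamma},
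\[
\E[\sigma+\sigma']\ge\tfrac12k-\tfrac12l-\tfrac12h=0.
\]

\item $X>\frac32$ and $k<\frac12$.

Keep $\varrho$ as above, and let $\Delta=k+\varrho-(\sigma+\sigma')$. We show that $\E[\Delta]\le k+\varrho$. Lemma~\ref{lem:single}(3) and~\eqref{eq:sigmap} give the following bounds:
\[
\begin{array}{c|cccccc}
\text{event}&\gamma<s&\beta<\gamma=s&\beta=\gamma=s&F&\gamma>s&\beta=\gamma>s\\\hline
\Delta\le&\frac12&0&l&1&\frac12&0
\end{array}
\]
The first five events partition all outcomes, and the last is a part of the fifth. The first event has probability at most $l$. The third requires $\tau<X<2$, so it has probability at most $\frac12$. Together, the first three events contribute at most $l$ to $\E[\Delta]$. If $s=T$, the other events cannot occur, and we are done.

Suppose $s<T$, and put $A=Y_s(e')\le X$ and $Z=Y_s(g)$. If $\tau<Y_{T-1}(e')-h$, then $\beta=\gamma=T$ by~\eqref{eq:tri}. So within the event $\gamma>s$, a positive $\Delta$ requires
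\[
Z>\tau\ge\max\{\tfrac32,\,Y_{T-1}(e')-h\}\ge\tfrac32+\kappa-h=X-\varrho-h.
\]
Together with~\eqref{eq:fail}, this shows that the events $\gamma>s$ and $F$ contribute at most
\[
\tfrac12\,(Z-X+\varrho+h)_++(A-Z)_+.
\]
If $Z\ge A$, this is at most $\frac12\varrho+h$, because $Z\le X+h$. If $Z<A$, put $\varphi=A-Z\le h$. Then $Z-X\le-\varphi$, so the expression is at most $\frac12(\varrho+h-\varphi)+\varphi\le\frac12\varrho+h$. In both cases, $\E[\Delta]\le l+h+\frac12\varrho\le k+\varrho$.
\end{enumerate}

All cases are covered, which proves Lemma~\ref{lem:two}.\qed

\end{document}
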